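\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dA}{\mathrm{dA}}
\newcommand{\dV}{\mathrm{dV}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sinf}{\Sigma_{\mathrm{inf}}^2}
\newcommand{\rH}{\rho_{\mathbb H}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\title[Partial balayage and asymptotic variance]
{Partial balayage and the asymptotic variance of the Beurling transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

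\begin{abstract}
We prove that the universal asymptotic variance of the Beurling transform
satisfies $\Sinf<0.95$. The previous upper bound was $0.99997$, while a
recent example of Hedenmalm gives $\Sinf>0.9476$. The constant which
governs the dimension of quasicircles of small dilatation is thus
confined to an interval of length $0.0023$. The proof sweeps the zeros
of a holomorphic function into a droplet and compares its potential with
that of a single circular cell.

On compact surfaces of constant curvature the comparison loses nothing:
every power of the norm of a holomorphic section dominates the circular
profile in the convex order. This proves the conjectured discrepancy
bound $0.0522117855\ldots$ for all periodic hyperbolic zero
configurations. We also disprove the Neumann-cell conjecture which was
proposed as a route to that bound.
\end{abstract}
\maketitle

\section{Introduction}
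\subsection{Main results}
Let $\dA=\pi^{-1}\diff x\,\diff y$, and let $\diff s$ be arclength on
$\T$ divided by $2\pi$. For $\mu\in L^\infty(\D)$ and $0<r<1$, write
\[
 \mathbf P\mu(z)=\int_\D\frac{\mu(\zeta)}{(1-z\bar\zeta)^2}\,\dA(\zeta),
 \qquad L(r)=\log\frac1{1-r^2}.
\]
Up to a reflection in $\T$ and an elementary factor, the Bergman
projection $\mathbf P\mu$ is the Beurling transform of $\bar\mu$ in the
exterior disk. It describes the first variation of the logarithm of the
derivative of a conformal map under a quasiconformal deformation. Our
main theorem bounds its circle means.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that
\[
 \int_\T|\mathbf P\mu(r\zeta)|^2\,\diff s(\zeta)\le 0.94995\,L(r)+C
\]
whenever $\|\mu\|_\infty\le1$ and $0<r<1$.
\end{thm}

The \emph{universal infinitesimal asymptotic variance} and the
\emph{hyperbolic zero-packing discrepancy} are
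\begin{align*}
 \Sinf&=\sup_{\|\mu\|_\infty\le1}\ \limsup_{r\to1^-}\frac1{L(r)}
   \int_\T|\mathbf P\mu(r\zeta)|^2\,\diff s(\zeta),\\
 \rH&=\liminf_{r\to1^-}\ \inf_f\frac1{L(r)}\int_{|z|<r}
   \bigl((1-|z|^2)|f(z)|-1\bigr)^2\frac{\dA(z)}{1-|z|^2},
\end{align*}
where $f$ runs over the polynomials. Hedenmalm~\cite{HedAJM}, using a
theorem of Wennman~\cite{Wennman}, showed that $\Sinf=1-\rH$. In
\cite[Subsection~3.2]{HedFold} he obtained $\rH<0.052314$ from the
$\{12,3\}$ tessellation, with a computer-assisted enclosure.
Ivrii~\cite{Ivrii} proved that the maximal Hausdorff dimension of a
$\kappa$-quasicircle is
$\mathfrak D(\kappa)=1+\Sinf\kappa^2+\mathrm o(\kappa^2)$ as
$\kappa\to0$. Together with these results, the theorem gives the
following.

\begin{cor}\label{cor:main}
We have
\[
 0.947686<\Sinf\le0.94995,\qquad 0.05005\le\rH<0.052314.
\]
For all sufficiently small $\kappa>0$,
\[
 1+0.9476\,\kappa^2<\mathfrak D(\kappa)<1+0.95\,\kappa^2 .
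\]
\end{cor}

\subsection{Background and proof strategy}
Smirnov~\cite{Smirnov} proved Astala's conjectured bound
$\mathfrak D(\kappa)\le1+\kappa^2$. To test its sharpness, Astala, Ivrii,
Per\"al\"a, and Prause~\cite{AIPP} introduced $\Sinf$ and showed that
$0.87913\le\Sinf\le1$. Hedenmalm~\cite{HedAJM} excluded the value $1$ by
proving $\rH>3.21\times10^{-5}$. This is the best earlier lower bound for
$\rH$ that we know of in the literature. The positivity of $\rH$ is also
the input by which he sharpened the method of \cite{BIPS} to a strict
variance bound for the whole schlicht class~\cite{HedFold}.

The bound in \cite{HedAJM} comes from averaging a local estimate. To
approach the true value we charge every zero with the cost of a whole
cell, even when the zeros cluster. We first spread each zero over a fixed
amount of area by partial balayage \cite{Sakai,HS,GR}. The potential of
the resulting droplet defines a function $\tau$ which imitates the area
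coordinate around an isolated zero. A maximum principle shows that the
error in this imitation is a positive measure. We then add to the
discrepancy a divergence, chosen so that this measure enters with a
favorable sign. The weight in the definition of $\rH$ produces a drift
term, which costs about four percent of the circular value. The only
numerical work is the evaluation of explicit functions at a few points.

Spreading point charges over disks is the Onsager argument used by Lieb
and Narnhofer~\cite{LN} for the Coulomb energy. That energy is quadratic
in the charges, which the discrepancy is not. Our gradient estimate
belongs to the $P$-function method, as in Modica~\cite{Modica} and
Kr\"oger~\cite{Kroger}, and we treat distance functions by Calabi's
support functions~\cite{Calabi}.

\subsection{Periodic configurations and Neumann cells}
Let $M$ be a compact Riemann surface with a metric of constant curvature
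$k$ and area $2\pi N$, and let $\Zs$ be a set of $N\ge1$ points, counted
with multiplicity. Write $\delta_\Zs$ for its counting measure, $\Delta$
for the Laplace--Beltrami operator, and $\langle\cdot\rangle$ for area
averages. The functions $X=\e^u$ with
\begin{equation}\label{eq:u}
 \Delta u=2\pi\delta_\Zs-1
\end{equation}
are the pointwise norms of holomorphic sections of degree $N$ line
bundles with constant curvature. The \emph{circular profile}
\begin{equation}\label{eq:x}
 x(\tau)=\exp\Bigl(-\int_\tau^1\frac{1-s}{s(2-ks)}\,\diff s\Bigr),
 \qquad 0<\tau\le1,
\end{equation}
is the radial solution around one simple zero, evaluated on the circle
which encloses area $2\pi\tau$.

\begin{thm}\label{thm:circular}
Let $p>0$, and let $X=\e^u$ satisfy \eqref{eq:u} on $M$, normalized by
$\langle X^p\rangle=\int_0^1x^p\,\diff\tau$. Then, for every continuous
convex $\Phi:[0,\infty)\to\mathbb R$,
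\[
 \langle\Phi(X^p)\rangle\ge\int_0^1\Phi\bigl(x(\tau)^p\bigr)\,\diff\tau .
\]
\end{thm}

Equality holds on the sphere for one zero and for two antipodal zeros.
The inequality goes in the opposite direction to those of
Lieb--Solovej~\cite{LS} and Kulikov~\cite{Kulikov}, which limit how
concentrated $X$ can be. On flat tori it gives
$1-\langle X\rangle^2/\langle X^2\rangle>0.0607$, against
$0.061203\ldots$ for the triangular lattice~\cite{HedAJM}. It also gives
$\langle X^4\rangle/\langle X^2\rangle^2>1.157$. For this particular
ratio the sharp constant $1.1595\ldots$ was recently found by Fourier
methods; see \cite{DFS,OpenAI}.

For $k=-1$ we obtain the periodic case of the bound $\rH\ge\rho_*$
conjectured in \cite[Subsection~3.3]{HedFold}.

\begin{cor}\label{cor:periodic}
Let $f\not\equiv0$ be holomorphic on $\D$, and suppose that
$X=(1-|z|^2)|f|$ is invariant under a cocompact Fuchsian group. Then,
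with averages taken over the quotient,
\[
 \langle(X-1)^2\rangle\ge\rho_*:=
 1-144\Bigl(\operatorname{arctanh}\frac1{\sqrt3}-\frac1{\sqrt3}\Bigr)^2
 =0.0522117855\ldots.
\]
\end{cor}

So no periodic configuration improves on the $\{12,3\}$ lattice by more
than $1.1\times10^{-4}$. We do not prove $\rH\ge\rho_*$ itself. Without
periodicity our bound is $0.05005$.

The route to $\rho_*$ proposed in \cite{HedFold} was different. A
\emph{Neumann cell} is a simply connected domain $\Omega$ of area $2\pi$
in the plane of curvature $-1$, with a marked point $a$. Solve
$\Delta u=2\pi\delta_a-1$ in $\Omega$ with vanishing normal derivative,
and put
\[
 \mathcal R(\Omega,a)=1-\langle\e^u\rangle_\Omega^2/
 \langle\e^{2u}\rangle_\Omega .
\]
Conjecture~3.3.1 of \cite{HedFold} asserts that
$\mathcal R(\Omega,a)\ge\rho_*$. It fails, although the second variation
at the disk is positive.

\begin{prop}\label{prop:neumann}
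The infimum of $\mathcal R(\Omega,a)$ over Neumann cells bounded by an
analytic Jordan curve is $0$.
\end{prop}

\section{Partial balayage and the finite-scale estimate}
The first two subsections construct the coordinate $\tau$ and serve both
theorems. The rest of the section concerns the hyperbolic plane.

\subsection{The circular model and the droplet}
We work on the complete simply connected surface of constant curvature
$k<2$, with area measure $\dV$, and identify a function $F$ with the
measure $F\,\dV$. The set $\Zs$ is either a finite set in the hyperbolic
plane, or the lift of $N$ points from a compact quotient of area
$2\pi N$. Multiplicities are allowed. Put
\[
 q(\tau)=\tau(2-k\tau).
\]
A geodesic disk of area $2\pi\tau$ has perimeter $2\pi\sqrt{q(\tau)}$; we
call its radius $\varrho(\tau)$. A radial function $F(\tau)$ has squared
gradient $q(F')^2$ and Laplacian $(qF')'$. For $0<t<1$ define
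\[
 H(\tau)=-\int_\tau^1\frac{\diff s}{q(s)},\qquad
 \chi_t(\tau)=\int_\tau^1\frac{(t-s)_+}{q(s)}\,\diff s,
 \qquad 0<\tau\le1.
\]
As a radial function about a point $a$, $H$ is harmonic off $a$. Let
$\varphi_a$ be the radial function $\chi_t$, extended by zero. Then
$\Delta\varphi_a=\one_{B_a}-2\pi t\delta_a$, where $B_a$ is the disk of
area $2\pi t$ about $a$.

Partial balayage provides a function $\varphi=\varphi_t\ge0$, of class
$C^1$ off $\Zs$, such that
\begin{equation}\label{eq:obstacle}
 \Delta\varphi=\one_D-2\pi t\,\delta_\Zs,\qquad D=D_t:=\{\varphi>0\},
 \qquad \varphi\ge\varphi_a\quad(a\in\Zs).
\end{equation}
It has compact support in the finite case and is periodic in the other;
see \cite{GR}. Indeed, with $n=\sum_a\one_{B_a}$, one adds to
$\sum_a\varphi_a$ the solution of the classical obstacle problem
$\psi\ge0$, $\Delta\psi\le1-n$, with equality on $\{\psi>0\}$. We call
$D$ the \emph{droplet}.

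In a conformal coordinate, \eqref{eq:obstacle} is an obstacle problem
with a smooth positive right side near $\partial D$. We use two standard
facts about it; see \cite{Caffarelli,KN} and \cite[Chapter~2]{Friedman}.
\begin{enumerate}
\item[(R1)] The set $\partial D$ has zero area. If $\zeta\in\partial D$,
then $\sup_{\dist(z,\zeta)\le d}\varphi(z)\ge cd^2$ for some $c>0$ and all
small $d$.
\item[(R2)] Suppose the complement of $D$ has positive density at
$\zeta\in\partial D$. Then, near $\zeta$, the set $D$ is one side of a
smooth arc, and $\varphi$ is smooth up to this arc.
\end{enumerate}

\subsection{The gradient comparison and the area coordinate}
Define a continuous function $\tau=\tau_t$ on the surface, with values in
$[0,1]$, by
\[
 \chi_t(\tau)=\varphi\quad\text{on }D,\qquad
 \varrho(\tau)=\min\{\varrho(t)+\dist(\cdot,D),\,\varrho(1)\}
 \quad\text{off }D.
\]
Thus $D=\{\tau<t\}$ and $\partial D=\{\tau=t\}$. If $\Zs$ is a single
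point, $\tau$ is the area coordinate, truncated at $1$. The function
$\chi_t(\tau)+\frac t2\log\tau$ is analytic at $\tau=0$. Hence, near a
point $a\in\Zs$ of multiplicity $j$,
\begin{equation}\label{eq:nearzero}
 \tau=\dist(\cdot,a)^{2j}\times(\text{a smooth positive function}).
\end{equation}

The quotient $\theta=|\nabla\tau|^2/q(\tau)$ equals $1$ in the circular
model. The presence of other zeros can only lower it.

\begin{lem}\label{lem:gradient}
We have $\theta\le1$ on $D\setminus\Zs$.
\end{lem}

\begin{proof}
Put $G=|\nabla\varphi|^2$ and $G_*(\tau)=(t-\tau)^2/q(\tau)$, so that
$G=\theta G_*(\tau)$. On $(0,t)$,
\[
 (\log G_*)'=-\frac2{t-\tau}-\frac1\tau+\frac k{2-k\tau}<0 .
\]
There is therefore an increasing homeomorphism $\Gamma$ of $[0,\infty)$,
smooth with $\Gamma'>0$ on $(0,\infty)$, such that $\Gamma(G_*)=\chi_t$.
We must show that $P:=\Gamma(G)-\varphi\le0$.

Write the Hessian of $\varphi$ as $\frac12I+A$, with $A$ trace free. Then
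$\nabla G-\nabla\varphi=2A\nabla\varphi$, and in dimension two this
vector has squared length $2|A|^2G$. Where $G>0$, Bochner's formula
becomes
\[
 \Delta G=1+2kG+\frac{|\nabla G-\nabla\varphi|^2}{G}.
\]
Substituting $\nabla G=(\nabla\varphi+\nabla P)/\Gamma'(G)$ into
$\Delta P=\Gamma'\Delta G+\Gamma''|\nabla G|^2-1$ gives
\[
 \Delta P=\mathbf b\cdot\nabla P+
 \Bigl[\Gamma'\Bigl(1+2kG+\Bigl(\frac1{\Gamma'}-1\Bigr)^2\Bigr)
 +\frac{G\,\Gamma''}{(\Gamma')^2}-1\Bigr],
\]
with a locally bounded vector field $\mathbf b$. The bracket depends on
$G$ alone. For the radial solution $\varphi_a$ we have $P\equiv0$, and
$G$ takes every positive value. So the bracket vanishes identically, and
$P$ obeys the strong maximum principle where $G>0$.

At points where $G=0$, including all of $\partial D$, we have
$P=-\varphi\le0$. It remains to examine $\Zs$. As $G\to\infty$,
$\Gamma(G)=\frac t2\log G+\mathrm{const}+\mathrm o(1)$. At a simple point
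$a$ we have $G/|\nabla\varphi_a|^2\to1$, and so
$P=\varphi_a-\varphi+\mathrm o(1)\le\mathrm o(1)$. At a point of
multiplicity $j\ge2$ we have
$P=(j-1)t\log\dist(\cdot,a)+\Ordo(1)\to-\infty$. A positive supremum of
$P$ would thus be attained on a subset of $D\setminus\Zs$ which is open
and closed in the whole surface. This is impossible.
\end{proof}

In particular $\tau$ is Lipschitz. We next show that all its deviation
from the circular model is recorded by one positive measure.

\begin{lem}\label{lem:defect}
There is a positive measure $\nu$ with the following property. If $qF'$
is Lipschitz on $(0,1]$, then, off $\Zs$,
\begin{equation}\label{eq:chain}
 \Delta F(\tau)=\theta\,(qF')'-qF'\,\nu .
\end{equation}
If $F'$ is bounded, this holds across $\Zs$ as well. Moreover,
\begin{equation}\label{eq:nu}
 \nu=\frac{1-\theta}{t-\tau}\ \text{ on }D,\qquad
 \theta=1\ \text{ a.e.\ on }\{t\le\tau<1\},\qquad
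 \theta=0\ \text{ a.e.\ on }\{\tau=1\}.
\end{equation}
\end{lem}

\begin{proof}
Put $h=H(\tau)$ and $\nu=-\Delta h$ off $\Zs$. We have
$\nabla F(\tau)=qF'\,\nabla h$ and $\nabla\tau\cdot\nabla h=\theta$, so
\eqref{eq:chain} holds wherever $\nu$ is a measure. On $D\setminus\Zs$
everything is smooth, and the choice $F=\chi_t$ gives
$1=\theta+(t-\tau)\nu$. This is the first formula in \eqref{eq:nu}. The
other two follow from (R1) and the definition of $\tau$. If $F'$ is
bounded, then $F(\tau)$ is Lipschitz and its Laplacian is bounded near
$\Zs$, so these points are removable.

It remains to prove that $h$ is superharmonic off $\Zs$. On $D$ this is
Lemma~\ref{lem:gradient}. Elsewhere it suffices to show that
$\Delta\psi(z_0)\le0$ whenever a smooth function $\psi$ touches $h$ from
below at $z_0$.

We begin with a curvature bound. Consider an arc as in (R2). Let $c$ be
its geodesic curvature, with the sign which is positive when $D$ is a
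small disk, and let $d$ be the distance to the arc from inside $D$. The
equation $\Delta\varphi=1$ and the vanishing Cauchy data give
\[
 \varphi=\tfrac12d^2+\tfrac c6d^3+\Ordo(d^4),\qquad
 |\nabla\varphi|^2=2\varphi+\tfrac{2c}3(2\varphi)^{3/2}+\Ordo(\varphi^2).
\]
The same expansions hold for $\varphi_a$, with $c$ replaced by the
curvature $c_t$ of a circle of radius $\varrho(t)$. By
Lemma~\ref{lem:gradient}, $c\le c_t$.

Suppose that $z_0\notin\overline D$. If $\tau(z_0)=1$, then $\psi$ has a
maximum at $z_0$ and we are done. Otherwise let $\zeta\in\partial D$ be a
nearest point to $z_0$. An exterior disk touches $D$ at $\zeta$, so (R2)
applies. For small $\epsilon>0$, take the circle of radius
$\varrho(t)-\epsilon$ tangent to $\partial D$ at $\zeta$ from the side of
$D$, and call its center $o$. Its curvature exceeds $c_t$, so near
$\zeta$ it lies in $\overline D$. Consequently
\[
 \varrho(\tau(z))\le\dist(z,o)+\epsilon
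\]
for $z$ near $z_0$, with equality at $z_0$. Thus the smooth function
$H\circ\varrho^{-1}(\dist(\cdot,o)+\epsilon)$ touches $h$ from above at
$z_0$. Its Laplacian there tends to $0$ with $\epsilon$, because the
radial function $H$ is harmonic. Hence $\Delta\psi(z_0)\le0$.

Finally, suppose that $z_0\in\partial D$. If $\nabla\psi(z_0)=0$, then
$(t-\tau)_+=\Ordo(\dist(\cdot,z_0)^2)$. This gives
$\varphi=\Ordo(\dist(\cdot,z_0)^4)$, contrary to (R1). So
$\nabla\psi(z_0)\ne0$. The set $\{\psi>\psi(z_0)\}$ misses $D$ near
$z_0$, and (R2) applies again. The expansion of $\varphi$ shows that
$\varrho(\tau)=\varrho(t)-d+\Ordo(d^2)$ on the inner side, smoothly up to
the arc. Therefore $h$ is $C^{1,1}$ near $z_0$. We already know that
$\Delta h\le0$ on both sides of the arc, so $h$ is superharmonic near
$z_0$.
\end{proof}

Now let $u$ satisfy \eqref{eq:u}, and divide $X=\e^u$ by the circular
profile:
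\[
 Y=X/x(\tau),\qquad v=\log Y .
\]
By \eqref{eq:nearzero}, $v$ is smooth near $\Zs$, and it is locally
Lipschitz everywhere. Since $q(\log x)'=1-\tau$, Lemma~\ref{lem:defect}
gives
\begin{equation}\label{eq:v}
 \Delta v=\theta-1+(1-\tau)\nu .
\end{equation}

\subsection{The radial multipliers}
For the rest of the section, $k=-1$ and $t=0.4$. Then
\[
 q(\tau)=\tau(\tau+2),\qquad x(\tau)^2=\frac{27\tau}{(\tau+2)^3}.
\]
The derivative $x'=\sqrt{27}\,(1-\tau)\tau^{-1/2}(\tau+2)^{-5/2}$ shows
that $x$ is increasing and concave. We write $\varepsilon=1-x$. In the
variable $y=\sqrt{3\tau/(\tau+2)}$ we have $x=y(3-y^2)/2$,
$\diff\tau/q=\diff y/y$, and
\begin{equation}\label{eq:moments}
 \int_0^\tau x^2=\frac34y^4,\qquad
 \int_0^\tau x=2\sum_{j\ge0}\frac{y^{2j+3}}{3^j(2j+3)}.
\end{equation}
In particular,
\[
 \bar x:=\int_0^1x
 =6\Bigl(\sqrt3\operatorname{arctanh}\frac1{\sqrt3}-1\Bigr)
 =0.84311396\ldots.
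\]

Let $\lambda$ be the step function
\[
\begin{array}{c|cccccc}
 \tau&[0,0.1)&[0.1,0.2)&[0.2,0.3)&[0.3,0.4)&[0.4,0.7)&[0.7,1]\\ \hline
 \lambda&0.382&0.264&0.145&0.070&0.027&0.064
\end{array}
\]
Its integral is $\bar\lambda=0.1134$. It serves as a reserve from which
the drift term will be paid. Set
\[
 \beta=0.006,\qquad \sigma=1-\tfrac34\lambda(1)=0.952,\qquad
 \gamma=\frac{3(1-\bar\lambda)}{4\bar x-3}=7.1412\ldots,
\]
and define the following functions of $\tau$:
\begin{gather*}
 b=x^2-\gamma x\varepsilon-\tfrac34\lambda,\qquad
 m=\varepsilon^2-\frac{x\varepsilon}\gamma-\beta(\lambda-\lambda(1)),\\
 \hat b(\tau)=\int_\tau^1b,\qquad \hat m(\tau)=\int_\tau^1m,\qquad
 K(\tau)=\int_\tau^1\frac{\hat b}{q}.
\end{gather*}
The choice of $\gamma$ makes $\hat b(0)=0$, so $K'$ is bounded. Our lower
bound for the discrepancy will be
\begin{equation}\label{eq:rho0}
\begin{aligned}
 \rho_0:=\hat m(0)-\beta\lambda(1)
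 &=\Bigl(\frac74-2\bar x\Bigr)-\frac{\bar x-\frac34}{\gamma}
   -\beta\bar\lambda\\
 &>0.063772-0.013039-0.000681>0.05005 .
\end{aligned}
\end{equation}

The next lemma collects the properties of these functions that we need.

\begin{lem}\label{lem:multipliers}
The function $K$ is nonnegative and decreasing. In addition:
\begin{enumerate}
\item[(a)] on $[t,1]$, we have $\hat b\le\sigma(1-\tau)$ and
$\hat m\le0$;
\item[(b)] on $[0,t]$, we have $\hat b\le\sigma(1-t)$,
$\hat m\le\frac12(t-\tau)\varepsilon^2$, and $4(1-t)K\ge t-\tau$;
\item[(c)] on $[0,1]$, we have $2(K-0.06)^2\le\lambda\,(K+0.115)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\varepsilon(0.4)=0.11611\ldots$ and
$\varepsilon(0.7)=0.02009\ldots$. The expression
$x^2-\gamma x\varepsilon$ is a convex quadratic in $x$. At
$\tau=0,\,0.4,\,0.7,\,1$ it takes the values
$0,\ 0.048\ldots,\ 0.819\ldots,\ 1$. It follows that $b<0$ on $[0,t)$ and
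$0<b\le\sigma$ on $[t,1]$. This gives both bounds for $\hat b$. Since
$\hat b(0)=\hat b(1)=0$, it also gives $\hat b\ge0$, and hence the first
assertion.

Next, $m_0:=\varepsilon^2-x\varepsilon/\gamma$ is a convex quadratic in
$\varepsilon$. It vanishes at $\tau=1$, and it is less than $-0.0008$ at
$\tau=0.4$ and at $\tau=0.7$. As $0.037\beta<0.0008$, we get $m\le0$ on
$[t,1]$. On $[0,t)$ we have $m\le m_0$. There $m_0$ increases with
$\varepsilon$, and $\varepsilon$ is convex in $\tau$, so $m_0$ is convex
in $\tau$. Therefore
\[
 \hat m(\tau)\le\int_\tau^tm_0
 \le\tfrac12(t-\tau)\bigl(m_0(\tau)+m_0(t)\bigr)
 \le\tfrac12(t-\tau)\varepsilon(\tau)^2 .
\]

By \eqref{eq:moments}, $K=\gamma E-\frac3{16}(1-y^4)+\frac34J$, where
\[
 E=2\sum_{j\ge0}\frac{1-y^{2j+3}}{3^j(2j+3)^2}-\frac3{16}(1-y^4),\qquad
 J=\int_\tau^1\Bigl(\int_0^s\lambda\Bigr)\frac{\diff s}{s(s+2)} .
\]
On a step where $\int_0^s\lambda=c+\lambda s$, the integrand of $J$ has
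the primitive $c\log y(s)+\lambda\log(s+2)$. Put
$\Lambda(K)=2(K-0.06)^2/(K+0.115)$. We obtain the following table. The
errors are below $2\times10^{-5}$ in the first three rows of values and
below $5\times10^{-4}$ for $K$. The last row allows for these errors.
\[
\begin{array}{c|ccccccc}
 \tau&0&0.1&0.2&0.3&0.4&0.7&1\\ \hline
 E&0.06711&0.05872&0.04832&0.03868&0.03026&0.01164&0\\
 \frac3{16}(1-y^4)&0.18750&0.18367&0.17355&0.15879&0.14063&0.07407&0\\
 J&0.09047&0.07183&0.05574&0.04287&0.03277&0.01295&0\\ \hline
 K&0.3596&0.2896&0.2133&0.1496&0.1000&0.0187&0\\
 \Lambda(K)\le&0.380&0.262&0.144&0.062&0.016&0.027&0.063
\end{array}
\]
Since $K$ is monotone and $\Lambda$ is convex, $\Lambda(K)$ is bounded on
each step by the larger of its two endpoint values. This proves (c).
Finally, $K\ge0.2$ on $[0,0.2]$ and $K\ge0.09$ on $[0.2,0.4]$, so
$2.4K\ge0.4-\tau$. This completes (b).
\end{proof}

\subsection{The local inequality}
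We regard
\[
 S=(Y-1)_+,\qquad \Psi=S^2,\qquad \Theta=\int_0^v\Psi
\]
as functions of $v$, and primes on $\Psi$ refer to this variable. Thus
$\Psi'=2SY$, while $\Psi''=2Y(1+2S)$ for $S>0$ and $\Psi''=0$ otherwise.
Let $T(\tau)$ be determined by
\[
 qT'=\hat m-\hat m(0)(1-\tau/t)_+,\qquad T(1)=0 .
\]
Its derivative is bounded. After composing with $v$ and $\tau$, we form
the measure
\[
 \mathcal L=K\Delta\Psi-\Psi\Delta K+\sigma\Delta\Theta+\Delta T .
\]
It is the divergence of a locally bounded vector field. We also put
$Q=K\Psi''+\sigma\Psi'\ge0$.

Adding $\mathcal L$ to the discrepancy redistributes its cost evenly over
the droplet.

\begin{lem}\label{lem:local}
In the sense of measures,
\begin{equation}\label{eq:local}
 (X-1)^2+\mathcal L\ge Q|\nabla v|^2+\lambda\bigl(\tfrac34S^2+\beta\bigr)
 +\frac{\hat m(0)}t\one_D-\beta\lambda(1).
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{lem:defect} gives
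\[
 \Delta K=\theta b+\hat b\nu,\qquad
 \Delta T=-\theta m-\hat m\nu+\frac{\hat m(0)}t\one_D .
\]
By the chain rule,
$K\Delta\Psi+\sigma\Delta\Theta=Q|\nabla v|^2+F\Delta v$, where
$F=2KSY+\sigma S^2$. Put
\[
 B=(X-1)^2-\tfrac34\lambda S^2-\beta(\lambda-\lambda(1)).
\]
In view of \eqref{eq:v}, the left side of \eqref{eq:local} minus the
right side equals
\begin{equation}\label{eq:three}
 \theta\,(B-bS^2-m)+(1-\theta)(B-F)
 +\bigl((1-\tau)F-\hat bS^2-\hat m\bigr)\nu .
\end{equation}
We have $(X-1)^2=(xY-1)^2\ge(xS-\varepsilon)^2$, with equality if
$Y\ge1$. The definitions of $b$ and $m$ then yield
\[
 B-bS^2-m\ge\gamma x\varepsilon\,(S-1/\gamma)^2\ge0 .
\]
We treat the last two terms of \eqref{eq:three} on three sets, using
\eqref{eq:nu}.

On $\{\tau=1\}$ the coefficient of $\nu$ vanishes, and
$B-F=(X-1)^2-S^2\ge0$.

On $\{t\le\tau<1\}$ the middle term vanishes almost everywhere. The
coefficient of $\nu$ is nonnegative by Lemma~\ref{lem:multipliers}(a).

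On $D$ we have $1-\theta=(t-\tau)\nu$. The two terms add up to $\nu$
times
\begin{equation}\label{eq:inside}
 (t-\tau)B+(1-t)F-\hat bS^2-\hat m .
\end{equation}
Here $2x\varepsilon\le\frac12$, $\frac34\lambda\le\frac12$, and
$\beta\lambda<0.003<\frac12\varepsilon^2$. Since $S+S^2=SY$, it follows
that $B\ge\frac12\varepsilon^2-\frac12SY$. By
Lemma~\ref{lem:multipliers}(b), the expression \eqref{eq:inside} is at
least $\bigl(2(1-t)K-\frac12(t-\tau)\bigr)SY\ge0$.
\end{proof}

The following estimate lets the first two terms on the right of
\eqref{eq:local} absorb the drift.

\begin{lem}\label{lem:drift}
We have
$(K-0.06)^2(\Psi')^2\le\lambda\bigl(\frac34S^2+\beta\bigr)Q$.
\end{lem}

\begin{proof}
We may assume that $S>0$. Then $Y=1+S$ and
$Q=2Y\bigl(K(1+2S)+\sigma S\bigr)$. By Lemma~\ref{lem:multipliers}(c), it
suffices to prove
\[
 (K+0.115)\,S^2(1+S)\le\bigl(\tfrac34S^2+\beta\bigr)
 \bigl(K(1+2S)+\sigma S\bigr).
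\]
Comparing the coefficients of $K$, we need
$\frac14S^2-\frac12S^3\le0.006(1+2S)$. The left side is at most $S/32$,
which suffices for $S\le0.3$. It is also at most $1/108$, which suffices
for $S\ge0.3$. Comparing the remaining terms, we need
$0.599S^2-0.115S+0.005712\ge0$. This quadratic has negative discriminant.
\end{proof}

\subsection{The finite-radius bound and proof of the main theorem}
Give $\D$ the metric $2|\diff z|/(1-|z|^2)$. Then
$\dV=4\pi(1-|z|^2)^{-2}\dA$ and
$\Delta=(1-|z|^2)^2\partial\bar\partial$. For holomorphic
$f\not\equiv0$, the logarithm $u$ of $X=(1-|z|^2)|f|$ satisfies
\eqref{eq:u}.

\begin{prop}\label{prop:finite}
Let $f$ be holomorphic in a neighborhood of $\overline\D$, with
$X\le C_0$ on $\D$. Then, for $\frac34\le r<1$,
\begin{equation}\label{eq:finite}
 \int_{|z|<r}(X-1)^2\,\frac{\dA}{1-|z|^2}\ge\rho_0L(r)-C,
\end{equation}
where $C$ depends only on $C_0$.
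\end{prop}

\begin{proof}
All constants below depend only on $C_0$. We first make sure that $f$ has
enough zeros. Let $n=\lceil1/(1-r)\rceil$, and replace $f$ by
$f+\e^{\imag\alpha}nz^n$. We have $(1-|z|^2)n|z|^n\le1$ and
$\int_\D n|z|^n\dA\le2$. So the bound on $X$ grows by at most $1$, and
the left side of \eqref{eq:finite} changes by $\Ordo(1)$. The average of
$\log|f+\e^{\imag\alpha}nz^n|$ over $\alpha$ is at least $\log|nz^n|$.
For a suitable $\alpha$, the new function therefore satisfies
\begin{equation}\label{eq:mean}
 \int_\T u(r\zeta)\,\diff s(\zeta)\ge\log\bigl((1-r^2)nr^n\bigr)\ge-C .
\end{equation}
Its zero set $\Zs$ in $\D$ is finite, and we apply the preceding
constructions to it. If $\Zs$ is empty, then $\varphi\equiv0$ and
$\tau\equiv1$.

The continuous function $\tilde u=u+\varphi/t\ge u$ satisfies
\[
 \Delta\tilde u=t^{-1}\one_D-1 .
\]
It is subharmonic on the relatively compact set $D$ and equals $u$ off
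$D$. Hence $\tilde u\le\log(C_0+1)$. The difference
$\tilde u-v=\log x(\tau)+\chi_t(\tau)/t$ is bounded. It follows that $Y$,
$S$, $\Psi$, and $\Theta$ are $\Ordo(1)$.

Let $R>1$ be the hyperbolic radius of $\{|z|<r\}$. Choose a smooth radial
cutoff $0\le\eta\le1$ which equals $1$ up to radius $R-1$ and vanishes
beyond radius $R$, with two derivatives bounded independently of $r$. Put
$w=(1-|z|^2)\eta^2$. Up to radius $R-1$,
\[
 |\nabla w|=|z|\,w\le w,\qquad \Delta w=-(1-|z|^2)^2 .
\]
On the remaining collar, $|\Delta w|+|\nabla w|^2/w=\Ordo(1-|z|^2)$, and
the integral of $1-|z|^2$ over the collar is $\Ordo(1)$. Thus, with
integrals taken against $\dV$,
\begin{equation}\label{eq:w}
 \int w=4\pi L(r)+\Ordo(1),\qquad \int|\Delta w|=\Ordo(1),\qquad
 \int_{w>0}\Bigl(\frac{|\nabla w|^2}w-w\Bigr)_+=\Ordo(1).
\end{equation}

We next bound the weighted area of the droplet from below. The function
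$\Delta\tilde u$ is bounded, and the area of a hyperbolic disk is less
than its perimeter. So the circle mean of $\tilde u$ is a uniformly
Lipschitz function of the hyperbolic radius. By \eqref{eq:mean}, this
mean is $\Ordo(1)$ on the collar. In the inner disk we have $\Delta w<0$
and $\tilde u\le C$. Therefore
\begin{equation}\label{eq:count}
 \frac1t\int_Dw-\int w=\int\tilde u\,\Delta w\ge-C .
\end{equation}

Integration by parts gives
\[
 \int w\,\mathcal L=-2\int(K-0.06)\Psi'\,\nabla v\cdot\nabla w
 +\int\bigl((0.12-K)\Psi+\sigma\Theta+T\bigr)\Delta w .
\]
The last integral is $\Ordo(1)$. By Lemma~\ref{lem:drift}, where $w>0$,
\[
 wQ|\nabla v|^2+2(K-0.06)\Psi'\,\nabla v\cdot\nabla w
 \ge-\lambda\bigl(\tfrac34S^2+\beta\bigr)\frac{|\nabla w|^2}{w}.
\]
Now integrate \eqref{eq:local} against $w$. Using \eqref{eq:w},
\eqref{eq:count}, and $\hat m(0)>0$, we obtain
\[
 \int(X-1)^2w\ge\frac{\hat m(0)}t\int_Dw-\beta\lambda(1)\int w-C
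 \ge4\pi\rho_0L(r)-C .
\]
The left side is at most $4\pi$ times that of \eqref{eq:finite}.
\end{proof}

The main theorem follows by the duality argument of \cite{HedAJM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $g=\mathbf P\mu=\sum a_nz^n$, so that
$a_n=(n+1)\int_\D\mu\bar z^n\dA$. The circle mean to be estimated is
$I=\sum|a_n|^2r^{2n}$. It is uniformly bounded for $r\le\frac34$, so
assume that $r\ge\frac34$. Put
\[
 f(z)=\sum_{n\ge0}(n+1)a_nr^nz^n
 =\int_\D\frac{1+rz\bar\zeta}{(1-rz\bar\zeta)^3}\,\mu(\zeta)\,\dA(\zeta).
\]
This function is holomorphic for $|z|<1/r$. The standard estimate
$\int_\D|1-z\bar\zeta|^{-3}\dA(\zeta)=\Ordo(1/(1-|z|^2))$ bounds
$X=(1-|z|^2)|f|$ by an absolute constant. Moreover,
\begin{gather*}
 \int_\D(1-|z|^2)|f|^2\,\dA=\sum_{n\ge0}\frac{n+1}{n+2}|a_n|^2r^{2n}\le I,\\
 I=\int_\D\mu(z)\overline{f(rz)}\,\dA(z)\le\frac1{r^2}\int_{|z|<r}|f|\,\dA .
\end{gather*}
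Expanding the square in \eqref{eq:finite}, we find that
$\rho_0L(r)-C\le I-2r^2I+L(r)$. As $(1-r^2)L(r)$ is bounded, this gives
$I\le(1-\rho_0)L(r)+\Ordo(1)$. By \eqref{eq:rho0},
$1-\rho_0<0.94995$.
\end{proof}

\section{The circular cell and Neumann cells}
On a compact surface there is no drift. We can then let the droplet grow
until it fills the surface, and no multipliers are needed.

\subsection{The comparison on compact surfaces}
Let $M$, $\Zs$, and $X$ be as in Theorem~\ref{thm:circular}. By
Gauss--Bonnet, $k<2$ unless $M$ is a sphere and $N=1$. In that case $X$
is itself the circular profile, so we assume that $k<2$. The functions of
Subsections~2.1 and~2.2 descend to $M$. Integrating \eqref{eq:obstacle}
shows that $D_t$ has area $2\pi Nt$.

Our first step is to show that the coordinates decrease as the droplet
grows.

\begin{lem}\label{lem:growth}
If $0<s<t<1$, then $\varphi_s\le\varphi_t$, and $\tau_t\le s$ on
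$\overline{D_s}$.
\end{lem}

\begin{proof}
Put $\psi=\chi_t(\tau_s)\ge\varphi_s$. Apply \eqref{eq:nearzero} and
Lemma~\ref{lem:defect} with the parameter $s$. They give
\[
 \Delta\psi=\one_{\{\psi>0\}}\bigl(\theta+(t-\tau_s)\nu\bigr)
 -2\pi t\delta_\Zs\ge\one_{\{\psi>0\}}-2\pi t\delta_\Zs .
\]
So the continuous function $\psi-\varphi_t$ is subharmonic where it is
positive, and its positive part is constant on $M$. If the constant were
positive, then $\psi>0$ everywhere. Integrating the last display would
then give $0\ge2\pi N(1-t)$, which is false. Hence
$\chi_t(\tau_s)\le\varphi_t$, and both assertions follow.
\end{proof}

Let $\omega_t$ be the average over $a\in\Zs$ of the harmonic measures of
$D_t$ at $a$. The first part of the next lemma is the familiar law of
Hele-Shaw growth. The second is the monotonicity behind
Theorem~\ref{thm:circular}.

\begin{lem}\label{lem:monotone}
The normalized area measure of $M$ equals $\int_0^1\omega_t\,\diff t$.
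For every $p>0$, the function
\[
 n_p(t)=x(t)^{-p}\int X^p\,\diff\omega_t
\]
is nondecreasing on $(0,1)$.
\end{lem}

\begin{proof}
Let $g_t$ be the sum of the Green functions of $D_t$ with poles at $\Zs$,
extended by zero, so that $\Delta g_t=2\pi(N\omega_t-\delta_\Zs)$. For
$s<t$, the function $\varphi_t-\varphi_s$ is nonnegative, vanishes off
$D_t$, and has Laplacian $\one_{D_t\setminus D_s}-2\pi(t-s)\delta_\Zs$.
The minimality of the Green function and the maximum principle give
\[
 (t-s)g_s\le\varphi_t-\varphi_s\le(t-s)g_t .
\]
Likewise $\varphi_s\le sg_s$. Hence $\varphi_t=\int_0^tg_s\,\diff s$.
Taking Laplacians, we get
$\one_{D_t}\dV=2\pi N\int_0^t\omega_s\,\diff s$. The first claim follows
as $t\to1$.

By \eqref{eq:v} and \eqref{eq:nu}, the function $Y_t=X/x(\tau_t)$
satisfies $\Delta\log Y_t=(1-t)\nu\ge0$ on $D_t$. Thus $Y_t^p$ is
subharmonic there and continuous on the closure. By
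Lemma~\ref{lem:growth}, $\overline{D_s}\subset D_t$, and $Y_t\ge X/x(s)$
on $\partial D_s$. Therefore
\[
 n_p(t)=\int Y_t^p\,\diff\omega_t\ge\int Y_t^p\,\diff\omega_s\ge n_p(s).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circular}]
By Lemma~\ref{lem:monotone}, the normalization reads
$\int_0^1x^p(n_p-1)\,\diff t=0$. Since $n_p$ is nondecreasing, there is
$t_0\in(0,1)$ with $n_p\le1$ on $(0,t_0)$ and $n_p\ge1$ on $(t_0,1)$. Let
$c$ be a subgradient of $\Phi$ at $x(t_0)^p$. As $x$ is increasing,
convexity gives
\[
 \Phi(x^pn_p)-\Phi(x^p)\ge c\,x^p(n_p-1)
\]
on both intervals. Jensen's inequality for each $\omega_t$ now yields
\[
 \langle\Phi(X^p)\rangle\ge\int_0^1\Phi(x^pn_p)\,\diff t
 \ge\int_0^1\Phi(x^p)\,\diff t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
Pass to a torsion-free subgroup of finite index. Then $X$ descends to a
compact surface with $k=-1$ on which \eqref{eq:u} holds, and integrating
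that equation shows that the area is $2\pi N$. Apply the theorem to a
multiple of $X$, with $p=1$ and $\Phi(s)=s^2$. By \eqref{eq:moments},
\[
 \langle(X-1)^2\rangle\ge1-\frac{\langle X\rangle^2}{\langle X^2\rangle}
 \ge1-\frac43\bar x^2=\rho_* .\qedhere
\]
\end{proof}

\subsection{Failure of the Neumann-cell conjecture}
A Neumann cell need not have much area near its pole. We join the pole by
thin channels to $n$ small congruent regions. Each region receives the
fraction $1/n$ of the flux, so the potential is almost constant on it.

\begin{proof}[Proof of Proposition~\ref{prop:neumann}]
Fix a large integer $n$. The constants $C$ below do not depend on it. Let
$\mathfrak m$ be the image of $\dV/2\pi$ under $z\mapsto W=z^n$. Its
Euclidean density is
\[
 \frac{2|W|^{2/n-2}}{\pi n\,(1-|W|^{2/n})^2}.
\]
This is locally in $L^p$ for some $p>1$, and it is comparable to $n$ for
$|W-\frac12|\le\frac14$. So there is a disk $B$ with center $\frac12$ and
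radius $c_n\asymp n^{-1/2}$ such that $\mathfrak m(B)=1$. The density on
$B$ is at most $C/c_n^2$.

For small $\epsilon>0$ and $c$ near $c_n$, put
\[
 F(\zeta)=\tfrac12+c\zeta+\epsilon\log(\ell+\zeta),
\]
where $\ell\in(1,2)$ is determined by $F(-1/\ell)=0$. The function $F$ is
univalent for $\operatorname{Re}\zeta>-\ell$, because
$\operatorname{Re}F'>0$ there. As $\epsilon\to0$, we have $\ell\to1$. The
domain $F(\D)$ eventually contains any compact subset of
$\{|W-\frac12|<c\}$, and lies in any neighborhood of
$\{|W-\frac12|\le c\}\cup[0,\frac12]$. By continuity we can choose
$c=c(\epsilon)\to c_n$ so that $\mathfrak m(F(\D))=1$. Then
\[
 \Omega=\{z:z^n\in F(\D)\}
\]
contains $0$, has area $2\pi$, and is bounded by an analytic Jordan
curve.

Let $\mathfrak p$ be the probability measure on $\D$ obtained by pulling
back $\mathfrak m$ under $F$. The kernel
$\mathcal N(\zeta,\xi)=\log|\zeta-\xi|+\log|1-\zeta\bar\xi|$ has normal
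derivative $1$ on $\T$ for every $\xi\in\D$. Hence a Neumann potential of
$(\Omega,0)$ is given by
\[
 n\,u(z)=\mathcal N(\zeta,-1/\ell)
 -\int\mathcal N(\zeta,\xi)\,\diff\mathfrak p(\xi),\qquad z^n=F(\zeta).
\]
Since $|\zeta-\xi|\le|1-\zeta\bar\xi|\le2$,
\begin{equation}\label{eq:twosided}
 2\log\frac{|\zeta+1/\ell|}2\le n\,u(z)\le
 2\int\log\frac{|\ell+\zeta|}{|\zeta-\xi|}\,\diff\mathfrak p(\xi).
\end{equation}

If $|\zeta-\xi|\le\frac12|\ell+\zeta|$, then
$|F'|\le(3c+2\epsilon)/|\ell+\zeta|$ on the segment $[\zeta,\xi]$. For
small $\epsilon$, the right side of \eqref{eq:twosided} is therefore at
most
\[
 2\int_{F(\D)}\log\max\Bigl\{2,\frac{4c_n}{|F(\zeta)-W|}\Bigr\}\,
 \diff\mathfrak m(W).
\]
The part over $B$ is at most $C$. By H\"older's inequality, the rest
tends to $0$ with $\epsilon$, uniformly in $\zeta$. Thus $u\le C/n$ on
$\Omega$ for small $\epsilon$.

As $\epsilon\to0$, the density of $\mathfrak p$ converges pointwise to
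that of a probability measure $\mathfrak p_0$ with density at most $C$.
The left inequality in \eqref{eq:twosided}, Fatou's lemma, and Jensen's
inequality give
\[
 \liminf_{\epsilon\to0}\langle\e^u\rangle_\Omega
 \ge\int\Bigl(\frac{|1+\zeta|}2\Bigr)^{2/n}\diff\mathfrak p_0(\zeta)
 \ge\e^{-C/n}.
\]
Hence $\mathcal R(\Omega,0)\le C/n$ for small $\epsilon$, and $n$ is
arbitrary.
\end{proof}

\subsection{Remaining questions}
It remains open whether $\rH\ge\rho_*$. If $\lambda$ could be taken to be
zero, the expression \eqref{eq:rho0} would equal $\rho_*$ exactly. The
whole gap thus comes from the gradient of the weight $1-|z|^2$. We do not
know whether nonperiodic configurations can use this drift to go below
the circular value. It is also open whether the $\{12,3\}$ lattice is
optimal among periodic configurations.

\end{document}
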